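\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\scq}{\#\mathrm{CQ}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Is Treewidth the Limit of Approximate Counting\\ for Conjunctive Queries?}
\author{Claude}
\date{Autonomous unpublished manuscript}

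\begin{document}
\maketitle

\begin{abstract}
For classes of conjunctive queries of bounded arity, two tractability boundaries are known under standard assumptions. Deciding whether there is an answer is tractable exactly when the cores of the queries have bounded treewidth (Grohe). For queries without projection, counting the answers exactly is tractable exactly when the queries themselves have bounded treewidth (Dalmau and Jonsson). Bulatov and \v{Z}ivn\'y asked whether approximate counting is tractable for any class that lies between the two. The existing dichotomies for approximate counting, including that of Arenas, Croquevielle, Jayaram and Riveros (STOC 2021), cover special kinds of classes and all stop at bounded treewidth.

We show that treewidth is not the limit. There is a class of planar bipartite graphs of unbounded treewidth whose homomorphisms into an arbitrary graph can be counted by a fully polynomial-time randomized approximation scheme (FPRAS) and sampled in polynomial time. More generally, \emph{every} class of queries whose cores have bounded treewidth can be enlarged, by adding variables and atoms without changing the cores, to a class with an FPRAS. Both results are unconditional. Assuming that Clique has no randomized fixed-parameter algorithm, the second is best possible, and we also locate the exact boundary in a two-parameter family of queries. That boundary is the ratio of two multiplicities. It follows that no width measure that is monotone under adding variables can characterize approximate counting.
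\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A conjunctive query (CQ) is a conjunction of relational atoms, some of whose variables are designated as outputs. Its answers over a database $D$ are the restrictions to the outputs of the homomorphisms from the query to $D$, and we write $Q(D)$ for the set of answers of $Q$. A query is \emph{full} if all its variables are outputs. Counting the answers to full queries is the same problem as counting homomorphisms between relational structures, or counting the solutions of a constraint satisfaction problem. A basic aim of the area is to identify the classes $\cC$ of queries for which this can be done in time polynomial in the query and the database.

For bounded arity, the decision problem and the exact counting problem are settled under standard parameterized assumptions. Testing whether $Q(D)\neq\emptyset$ is tractable if, and only if, the \emph{cores} of the queries in $\cC$ have bounded treewidth \cite{DKV02,Gro07}. For full queries, computing $|Q(D)|$ is tractable if, and only if, the queries themselves have bounded treewidth \cite{DJ04}. These conditions are far apart. For example, the core of every bipartite graph is a single edge or a single vertex.

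Approximate counting lies between the two problems. Arenas, Croquevielle, Jayaram and Riveros \cite{ACJR21} gave a fully polynomial-time randomized approximation scheme (FPRAS) for every class of bounded treewidth, even with projection. They also showed that this is optimal for classes that contain \emph{all} queries with a given set of underlying graphs. Such classes contain queries that are their own cores, so for them the two boundaries coincide. Bulatov and \v{Z}ivn\'y \cite{BZ20} studied arbitrary classes of full queries, and asked whether any class of unbounded treewidth can be counted approximately. They proved that none can among the classes containing certain decorated grids, which covers all minor-closed classes. The general case was left open.

We answer their question affirmatively, already for undirected graphs.

\begin{theorem}[Theorem \ref{thm:graphs} and Corollary \ref{cor:planar} informal]\label{thm:intro-planar}
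There is a class of planar bipartite graphs of unbounded treewidth for which counting homomorphisms into an arbitrary graph admits an FPRAS and a fully polynomial-time almost uniform sampler (FPAUS). Moreover, there is a class with an FPRAS and an FPAUS such that every bipartite graph is an induced subgraph of a member of polynomially larger size.
\end{theorem}

\noindent
Exact counting is $\#\mathrm{W}[1]$-hard for these classes by \cite{DJ04}. To our knowledge, they are the first classes of full queries of bounded arity that separate approximate from exact counting.

\smallskip
\noindent\textbf{Padding.}
Our main theorem shows that this behavior extends all the way to the boundary for the decision problem. Call $Q'$ a \emph{padding} of $Q$ if it arises from $Q$ by adding new output variables, and atoms that involve them, in such a way that $Q'$ still maps homomorphically to $Q$. A padding contains $Q$ as an induced subquery and has the same core. Its treewidth is at least that of $Q$.

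\begin{theorem}[Theorem \ref{thm:main} informal]\label{thm:intro-main}
Every CQ $Q$ has a computable padding $Q^+$ such that, for each $w$, the class of all $Q^+$ whose core has treewidth at most $w$ admits an FPRAS.
\end{theorem}

\noindent
The padded query has different answers from $Q$, so the theorem does not count the answers to $Q$. What it shows is that no subquery, however complex, forces approximate counting to be hard, as long as the core is simple. Together with Grohe's theorem, this gives a characterization.

\begin{corollary}[Corollary \ref{cor:characterization} informal]\label{cor:intro}
Assume that Clique has no randomized fixed-parameter algorithm. A recursively enumerable class of CQs of bounded arity can be padded to a class with an FPRAS if, and only if, its decision problem is in polynomial time.
\end{corollary}

\smallskip
\noindent\textbf{A sharp threshold.}
How much padding is needed? We answer this exactly for a family of full binary queries $Q_{k,M}$. Each consists of a complete bipartite graph $K_{k,k}$ together with $M$ units of padding at each vertex on one side. The core of $Q_{k,M}$ is a star.

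\begin{theorem}[Theorem \ref{thm:threshold} informal]\label{thm:intro-threshold}
Assume that Clique has no randomized fixed-parameter algorithm. A recursively enumerable class of queries $Q_{k,M}$ admits an FPRAS if, and only if, $k/M$ is bounded on the class.
\end{theorem}

\noindent
Thus the queries $Q_{k,1}$ are hard, while the larger queries $Q_{k,k}$ are easy. This rules out a classification by any width measure of the usual kind (Corollary \ref{cor:nowidth}). We do not classify all classes of queries, and Section \ref{sec:open} lists cases that remain open.

\subsection{Technical Overview}\label{sec:tech}

\noindent\textbf{Making atoms almost free.}
Consider the graph with vertices $z,x_1,\dots,x_k,y_1,\dots,y_k$ in which every $y_j$ is adjacent to $z$ and to every $x_i$. Its treewidth is large because of the edges $x_iy_j$. Now give each pair $z,x_i$ its own set of $M$ new common neighbors. Suppose that $z$ is mapped to a vertex $c$ of an $n$-vertex graph, and let $p(a)$ be the fraction of the neighbors of $c$ that are also adjacent to $a$. The new vertices give the choice $x_i\mapsto a$ a weight proportional to $p(a)^M$.

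One candidate, $a=c$, has $p(a)=1$, and there are only $n$ candidates in total. Hence almost all the weight is on vertices with $p(a)$ at least about $n^{-1/M}$. In other words, if we delete the edges $x_iy_j$ and sample a homomorphism from what remains, then each deleted edge is respected anyway with probability about $n^{-1/M}$ or more. Since the $x_i$ are independent and identically distributed, Jensen's inequality shows that all $k^2$ edges are respected together with probability at least $n^{-k^2/M}$. For $M=k^2$ this is $1/n$. What remains after the deletion has treewidth two, so we can sample from it and reject. A spectral version of this argument removes the need for the vertex $z$ and gives planar graphs (Section \ref{sec:graphs}).

\smallskip
\noindent\textbf{Arbitrary queries.}
In general the variables do not split into two independent sets, and the core may be large. We add a fresh copy of the core and insert the output variables into an elimination tree for it. Each output $x$ is placed below the core variable to which it maps, and that variable plays the role of $z$. We then treat one output at a time, from the bottom up, by attaching to $x$ a total of $K$ copies of \emph{the whole query below it}. This makes all atoms between $x$ and the lower variables hold together at a cost of $n^{1/K}$.

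\smallskip
\noindent\textbf{Controlling the error.}
The copies now contain hard atoms themselves, so the weight that they give to a value of $x$ cannot be computed exactly. We estimate it by sampling, using the estimates already obtained lower in the tree. The estimates have only additive error, and they are raised to the power $K-1$ and summed over $n$ values. A direct analysis loses a factor $Kn$ per level, which is too much. Measuring the error in the $\ell_K$ norm reduces the loss to $Kn^{1/K}$. The product of the factors $K$ is polynomial in the size of the padded query. When $K$ exceeds the number of levels, the product of the factors $n^{1/K}$ is at most $n$ (Section \ref{sec:fpras}).

\smallskip
\noindent\textbf{The lower bound.}
The argument above guarantees only that the hard atoms hold with probability about $n^{-k/M}$ in $Q_{k,M}$. We build a database in which the answers that exist for trivial reasons are about that rare. If $k/M$ is large, a single clique in a given graph can then contribute more answers than all of them together. One complication is that any $x_i$ can escape its constraints by taking the value of $z$. We make each such escape costly, and encode the clique redundantly so that many escapes are needed (Section \ref{sec:threshold}).

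\subsection{Related work}\label{sec:related}

The closest work is \cite{BZ20}. Its hardness proof attaches many pendant vertices to a grid so that the homomorphisms encoding a clique outweigh all others. We also use many copies of a gadget to shift weight, but toward homomorphisms that are easy to sample.

The FPRAS of \cite{ACJR21} has been extended to bounded fractional hypertree width \cite{FGRZ22}, and its underlying automata result to context-free grammars and DNNF circuits \cite{MC24}. For bounded arity, bounded fractional hypertree width is the same as bounded treewidth, and the lower bounds of \cite{FGRZ22} again concern classes defined by underlying hypergraphs. Full queries of bounded arity and unbounded treewidth have no polynomial-size factorized representations of their answers \cite{BV23}, so our algorithms cannot proceed by constructing one. We do borrow from \cite{ACJR21} the plan of alternating between estimation and sampling from the bottom up.

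Repeated relation symbols are already known to help with \emph{enumerating} the answers to a fixed query \cite{BGS20}. Carmeli and Segoufin \cite{CS23} show that small additions to such a query can change its enumeration complexity. Their results concern constant and linear delay.

Inequalities between numbers of homomorphisms were studied systematically by Kopparty and Rossman \cite{KR11}. The convexity arguments in Lemmas \ref{lem:graphs} and \ref{lem:upper} are of the kind used for Sidorenko-type inequalities and dependent random choice \cite{CFS10,FS11}. Estimating the size of a set by sampling from a superset is the classical Monte Carlo method \cite{KL83}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Queries, cores and treewidth}

We write $[k]=\{1,\dots,k\}$, and $[\,\phi\,]$ for the indicator of a statement $\phi$. A query $Q$ is a finite nonempty set of atoms of positive arity, without constants, together with a set of output variables. A database $D$ is a finite set of facts. Throughout, $\dom$ is the set of constants occurring in $D$ and $n=|\dom|\geq1$. The encoding sizes are $\|Q\|$ and $\|D\|$.

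A homomorphism from $Q$ to a database or to another query maps variables so that atoms go to facts or atoms, respectively. Homomorphisms ignore which variables are outputs. A \emph{core} of $Q$ is a smallest subset of its atoms to which $Q$ has a homomorphism. Queries that map to each other have isomorphic cores.

\begin{definition}\label{def:padding}
A query $Q'$ is a \emph{padding} of $Q$ if the following hold.
\begin{enumerate}
\item The atoms of $Q'$ that use only variables of $Q$ are exactly the atoms of $Q$.
\item The outputs of $Q'$ are the outputs of $Q$ together with all new variables.
\item There is a homomorphism from $Q'$ to $Q$.
\end{enumerate}
\end{definition}

The treewidth of a query is that of the graph joining two variables when they share an atom. We use the following standard form of a tree decomposition. If a query has treewidth at most $w$, then there is a rooted tree on its variables, an \emph{elimination tree}, with two properties. The variables of each atom lie on one root-to-leaf path. Also, for each $v$, the set $S_v$ of proper ancestors of $v$ that share an atom with some variable in the subtree of $v$ has size at most $w$. (Take a rooted tree decomposition in which every bag has exactly one variable that is not in its parent's bag.)

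An undirected graph $H$ without isolated vertices is viewed as the full query with atoms $E(u,v)$ and $E(v,u)$ for each edge $uv$. Only the symmetric part of $E$ matters to this query. So the database is an undirected graph $G$, possibly with loops, and the number of answers is the number $\hom(H,G)$ of homomorphisms.

\subsection{Approximate counting and almost uniform sampling}

For a class $\cC$ of queries, we study the following problem.
\begin{center}
\framebox{
\begin{tabular}{ll}
\textbf{Problem:} & $\scq(\cC)$\\
\textbf{Input:} & A query $Q\in\cC$ and a database $D$\\
\textbf{Output:} & $|Q(D)|$
\end{tabular}}
\end{center}
An \emph{FPRAS} takes in addition $\eps\in(0,1)$. It runs in time $\poly(\|Q\|,\|D\|,1/\eps)$ and, with probability at least $3/4$, returns a number within $\eps|Q(D)|$ of $|Q(D)|$. An \emph{FPTRAS} is allowed time $f(Q)\poly(\|D\|,1/\eps)$ for a computable $f$. An \emph{FPAUS} takes $\delta\in(0,1)$, runs in time $\poly(\|Q\|,\|D\|,\log(1/\delta))$, and returns an answer or fails. It must return each answer with probability $(1\pm\delta)/|Q(D)|$; see \cite{JVV86,ACJR21}.

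Our algorithms draw from distributions given by explicit rational numbers of polynomial length. As usual, such draws can be simulated with fair coins in polynomial time, with an exponentially small probability of failure.

\begin{lemma}\label{lem:mc}
Let $Q_0$ and $Q$ be full queries with the same variables, where $Q_0\subseteq Q$ and $Q_0$ has treewidth at most two. Suppose that $|Q_0(D)|\leq r|Q(D)|$. Given $Q_0$, $Q$, $D$ and $r$, the guarantees of an FPRAS and of an FPAUS for $Q(D)$ can be met with a running time that is in addition polynomial in $r$.
\end{lemma}
\begin{proof}
Dynamic programming on a tree decomposition computes $|Q_0(D)|$ and samples uniformly from $Q_0(D)$. If this set is empty, so is $Q(D)$. Otherwise a sample belongs to $Q(D)$ with probability at least $1/r$, and membership is tested atom by atom. By Chebyshev's inequality, $O(r/\eps^2)$ samples estimate this probability to relative error $\eps$. The first member of $Q(D)$ among $O(r\log(2/\delta))$ samples is uniform, and it exists with probability at least $1-\delta$.
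\end{proof}

For $f:\dom\to\mathbb{R}_{\geq0}$ and an integer $K\geq 2$, write $\|f\|_K=(\sum_a f(a)^K)^{1/K}$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{a\in\dom} f(a)^{K-1}\ \leq\ n^{1/K}\,\|f\|_K^{K-1}.
\end{equation}

\subsection{Parameterized hardness}

The \emph{$\mathrm{W}[1]$ hypothesis} states that no randomized algorithm with bounded error decides whether an $N$-vertex graph has a clique of size $t$ in time $f(t)N^{O(1)}$, for a computable $f$. It is used only for lower bounds. We need two known theorems.

\begin{theorem}[\cite{DKV02,Gro07}]\label{thm:grohe}
Let $\cC$ be a recursively enumerable class of queries of bounded arity. If the cores of its members have bounded treewidth, then deciding whether $Q(D)\neq\emptyset$ for $Q\in\cC$ is in polynomial time. Otherwise this problem, parameterized by $\|Q\|$, is $\mathrm{W}[1]$-hard.
\end{theorem}

\begin{theorem}[\cite{DJ04}]\label{thm:dj}
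If $\cC$ is a recursively enumerable class of full queries of bounded arity and unbounded treewidth, then solving $\scq(\cC)$ exactly is $\#\mathrm{W}[1]$-hard.
\end{theorem}

\section{From Bipartite Graphs to a Tractable Class}\label{sec:graphs}

Let $F$ be a bipartite graph with sides $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_m\}$, where $k,m\geq2$ and every $y_j$ has a neighbor. Put $M=km$. The graph $F^*$ is obtained from $F$ by adding, for each $i<k$, a set of $M$ new vertices adjacent to exactly $x_i$ and $x_{i+1}$. Let $\cB$ be the class of graphs isomorphic to some $F^*$.

Every bipartite graph is an induced subgraph of such an $F$: put its isolated vertices in $X$ and add a disjoint four-cycle. So it is an induced subgraph of a member of $\cB$ of polynomial size.

\begin{theorem}\label{thm:graphs}
$\scq(\cB)$ admits an FPRAS and an FPAUS.
\end{theorem}

Before proving the theorem, we derive the planar case.

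\begin{corollary}\label{cor:planar}
There is a decidable class of planar bipartite graphs of unbounded treewidth for which counting homomorphisms admits an FPRAS and an FPAUS, while exact counting is $\#\mathrm{W}[1]$-hard.
\end{corollary}
\begin{proof}
For $g\geq2$, let $F_g$ be the $g\times g$ grid with every edge subdivided once. Let $X$ consist of the original vertices, listed along a Hamiltonian path of the grid. Each new vertex of $F_g^*$ forms a path parallel to a grid edge, so $F_g^*$ is planar. It has the grid as a minor, so its treewidth is at least $g$. Apply Theorems \ref{thm:graphs} and \ref{thm:dj}.
\end{proof}

Let $F_0^*$ be obtained from $F^*$ by keeping only one edge at each $y_j$. It is a chain of copies of $K_{2,M}$ with pendant vertices, so it has treewidth at most two.

\begin{lemma}\label{lem:graphs}
For every graph $G$ on $n$ vertices, $\hom(F_0^*,G)\leq n^2\hom(F^*,G)$.
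\end{lemma}
\begin{proof}
Let $c(a,a')$ be the number of common neighbors of $a$ and $a'$, and let $\Delta=\max_a c(a,a)$ be the maximum degree. We may assume $\Delta\geq1$. The matrix $B(a,a')=c(a,a')^M$ is symmetric and nonnegative. Let $\lambda$ be its spectral radius and $\psi$ a nonnegative unit eigenvector for $\lambda$. Considering the diagonal shows that $\lambda\geq\Delta^M$. Each $y_j$ has at most $\Delta$ possible images once its neighbor is mapped, so
\begin{equation}\label{eq:upper}
\hom(F_0^*,G)\ \leq\ \Delta^m\,\one^{\mathsf T}B^{k-1}\one\ \leq\ n\,\Delta^m\lambda^{k-1}.
\end{equation}

For a tuple $\bar b\in V(G)^m$, let $N(\bar b)$ be the set of vertices adjacent to all its entries. Let $B_{\bar b}$ and $\psi_{\bar b}$ be the restrictions of $B$ and $\psi$ to $N(\bar b)$, and set
\[
s_{\bar b}=\psi_{\bar b}^{\mathsf T}\psi_{\bar b}\leq 1,\qquad e_{\bar b}=\psi_{\bar b}^{\mathsf T}B_{\bar b}\psi_{\bar b}.
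\]
Mapping $Y$ to $\bar b$ and $X$ into $N(\bar b)$ respects every edge of $F$. This gives $\one^{\mathsf T}B_{\bar b}^{k-1}\one$ homomorphisms from $F^*$.

Suppose that $s_{\bar b}>0$. The spectral radius of $B_{\bar b}$ is at least $e_{\bar b}/s_{\bar b}$. It has a nonnegative unit eigenvector, whose entries are at most $1$. Hence $\one^{\mathsf T}B_{\bar b}^{k-1}\one\geq(e_{\bar b}/s_{\bar b})^{k-1}$. Using $s_{\bar b}\leq1$ and then Jensen's inequality,
\begin{equation}\label{eq:lower}
\hom(F^*,G)\ \geq\ \sum_{\bar b\,:\,s_{\bar b}>0}s_{\bar b}\Big(\frac{e_{\bar b}}{s_{\bar b}}\Big)^{k-1}\ \geq\ \frac{(\sum_{\bar b}e_{\bar b})^{k-1}}{(\sum_{\bar b}s_{\bar b})^{k-2}}.
\end{equation}

A pair $a,a'$ lies in $N(\bar b)$ for exactly $c(a,a')^m$ tuples $\bar b$. Therefore $\sum_{\bar b}s_{\bar b}=\sum_a\psi(a)^2c(a,a)^m\leq\Delta^m$. The weights $\psi(a)\psi(a')$ have total at most $n$, and $\sum_{a,a'}\psi(a)\psi(a')c(a,a')^M=\lambda$. So Jensen's inequality with exponent $1+m/M$ gives
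\[
\sum_{\bar b}e_{\bar b}\ =\ \sum_{a,a'}\psi(a)\psi(a')\,c(a,a')^{M+m}\ \geq\ \lambda\,(\lambda/n)^{m/M}\ \geq\ \lambda\,\Delta^m n^{-1/k}.
\]
Substituting in \eqref{eq:lower} yields $\hom(F^*,G)\geq\lambda^{k-1}\Delta^m/n$. Comparing with \eqref{eq:upper} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
By Lemmas \ref{lem:mc} and \ref{lem:graphs}, it suffices to write the input graph in the form $F^*$ in polynomial time. We try every value of $k$ and check the result. For the correct value, $X$ consists of the vertices of degree greater than $k$. The number of vertices is $k+m+(k-1)km$, which determines $m$ and $M$. Two vertices of $X$ are consecutive exactly when they have at least $M$ common neighbors. Any $M$ of their common neighbors of degree two can serve as the added vertices.
\end{proof}

\section{An FPRAS for Padded Queries}\label{sec:fpras}

This section proves the main theorem. No bound on the arity is needed.

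\begin{theorem}\label{thm:main}
There is a computable map $Q\mapsto Q^+$, where $Q^+$ is a padding of $Q$, and a randomized algorithm with the following property. Suppose that the core of $Q$ has treewidth at most $w$. Given $Q^+$, a database $D$ and $\eps\in(0,1)$, the algorithm runs in time
\[
n^{w}\cdot\poly(\|Q^+\|,\|D\|,1/\eps)
\]
and, with probability at least $3/4$, returns $\wt N=(1\pm\eps)|Q^+(D)|$. The degree of the polynomial is an absolute constant.
\end{theorem}

We first show how it gives the characterization from the introduction.

\begin{corollary}\label{cor:characterization}
Let $\cC$ be a recursively enumerable class of queries of bounded arity. Under the $\mathrm{W}[1]$ hypothesis, the following are equivalent.
\begin{enumerate}
\item Deciding whether $Q(D)\neq\emptyset$ for $Q\in\cC$ is in polynomial time.
\item The cores of the queries in $\cC$ have bounded treewidth.
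\item There is a computable map assigning to each $Q\in\cC$ a padding $Q'$ such that $\scq(\{Q'\mid Q\in\cC\})$ admits an FPRAS.
\item The same holds with an FPTRAS.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{thm:grohe} gives $(1)\Leftrightarrow(2)$, Theorem \ref{thm:main} gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(4)$ is immediate. Assume (4). Since $Q$ and $Q'$ map to each other, $Q(D)$ is empty exactly when $Q'(D)$ is. Running the FPTRAS with $\eps=1/2$ therefore solves the decision problem for $\cC$ in randomized fixed-parameter time. Theorem \ref{thm:grohe} now gives (2).
\end{proof}

\subsection{The padded query}

Fix $Q$. Let $X$ be its set of outputs, $m=|X|$, and $K=m+1$. Let $C$ be a copy of the core of $Q$ on fresh variables, which we call \emph{anchors}. Fix a homomorphism $\rho$ from $Q$ to $C$, and extend it by the identity on anchors. Fix an elimination tree $T_C$ of $C$ of minimum width, so that its sets $S_v$ have size at most $w$. Until the end of the section, \emph{output} means a member of $X$.

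\paragraph{The atoms.}
Let $\cA$ consist of the atoms of $C$ and of all atoms obtained as follows. Take an atom of $Q$, and replace all its non-output variables and any subset of its outputs by their images under $\rho$. Then $\rho$ maps every atom of $\cA$ to an atom of $C$. In particular, an atom of $\cA$ without outputs belongs to $C$. Moreover, $\cA$ is closed under replacing an output $x$ by $\rho(x)$.

\paragraph{The tree.}
For each anchor $v$, arrange the outputs $x$ with $\rho(x)=v$ in a path. Insert this path into $T_C$ directly below $v$, so that the former children of $v$ become children of its last node. Call the resulting tree $T$. Write $T_u$ for the set of nodes in the subtree of $u$, including $u$.

The variables of any atom of $\cA$ lie on one root-to-leaf path of $T$, because their images under $\rho$ lie on such a path of $T_C$. The \emph{owner} of an atom is its highest output if it has an output, and its lowest variable otherwise. Let $\cA_u$ be the set of atoms owned by $u$. The \emph{interface} of $u$ is
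\[
I_u=\begin{cases}S_u&\text{if $u$ is an anchor,}\\ S_{\rho(u)}\cup\{\rho(u)\}&\text{if $u$ is an output.}\end{cases}
\]
Interfaces contain only anchors and have size at most $w+1$. An assignment $\sigma:I_u\to\dom$ is \emph{valid} if it satisfies every atom of $C$ whose variables all lie in $I_u$.

\begin{lemma}\label{lem:structure}
Let $u$ be a node of $T$ and $u'$ a child of $u$.
\begin{enumerate}
\item Every atom owned by a node of $T_u$ has all its variables in $T_u\cup I_u$.
\item If $u$ is an output, then $I_{u'}\subseteq I_u$. If $u$ is an anchor, then $I_{u'}\subseteq I_u\cup\{u\}$.
\item Let $u$ be an anchor and let $\sigma$ be valid for $u$. If $\sigma\cup\{u\mapsto a\}$ satisfies $\cA_u$, then its restriction to $I_{u'}$ is valid.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v=\rho(u)$. For (1), let $b\in T_u$ be the owner, and let $c$ be a variable of the atom outside $T_u$. Then $c$ is a proper ancestor of $u$. It is not an output, since otherwise $b$ would not be the owner. The image of the atom under $\rho$ is an atom of $C$ containing $c$ and $\rho(b)$, and $\rho(b)$ lies in the subtree of $v$ in $T_C$. So either $c\in S_v$, or $c=v$ and $u$ is an output. In both cases $c\in I_u$.

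For (2), note that $S_{v'}\subseteq S_v\cup\{v\}$ for every child $v'$ of $v$ in $T_C$. Hence $I_{u'}\subseteq S_v\cup\{v\}$ in all cases. For (3), an atom of $C$ with variables in $S_u\cup\{u\}$ either lies within $S_u$ or is owned by $u$.
\end{proof}

\paragraph{Replication.}
From the leaves up, we define a set of atoms $P_u$ with variables in $I_u\cup W_u$, where $W_u\supseteq T_u$ is disjoint from $I_u$. Let
\[
B_u=\cA_u\cup\bigcup_{u'\text{ child of }u}P_{u'},\qquad W_{<u}=\bigcup_{u'\text{ child of }u}W_{u'}.
\]
\begin{itemize}
\item If $u$ is an anchor, then $P_u=B_u$ and $W_u=\{u\}\cup W_{<u}$.
\item If $u$ is an output, then $P_u$ is the union of $K$ copies of $B_u$ that share the variables $I_u\cup\{u\}$. The first copy is $B_u$ itself. In each other copy, the variables $W_{<u}$ are replaced by fresh ones. The set $W_u$ consists of $u$ and the $K$ copies of $W_{<u}$.
\end{itemize}
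Let $P$ be the set $P_u$ at the root, whose interface is empty, and let $N$ be the size of $W_u$ at the root. Since first copies keep their names, $\cA\subseteq P$. Each node $u$ occurs in an atom of $P_u$, so $P$ has exactly $N$ variables.

Define $Q^+$ to have the atoms $P\cup Q$, with all variables of $P$ as its output variables. We choose the names of the new variables so that they record the tree $T$. The algorithm can then read $T$, the interfaces and the sets $\cA_u$ from $Q^+$.

\begin{lemma}\label{lem:padding}
$Q^+$ is a padding of $Q$, and its answers over $D$ are the homomorphisms from $P$ to $D$.
\end{lemma}
\begin{proof}
An atom of $P$ with no anchor and no renamed variable is an atom of $Q$. Sending each copy of a variable $u$ to $\rho(u)$ maps $Q^+$ to $C$, and $C$ maps to $Q$. So $Q^+$ is a padding. A homomorphism $h$ from $P$ extends to $Q^+$ by sending each non-output variable $y$ of $Q$ to $h(\rho(y))$. Indeed, the atoms of $Q$ with each such $y$ replaced by $\rho(y)$ belong to $\cA\subseteq P$.
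\end{proof}

\subsection{A recurrence for the number of answers}

Fix $D$. For a node $u$, a valid $\sigma$ and an assignment $\tau:T_u\to\dom$, let $\mu_u^\sigma(\tau)$ be the number of extensions of $\tau$ to $W_u$ that satisfy $P_u$ together with $\sigma$. Write $\|f\|=\sum_\tau|f(\tau)|$. By Lemma \ref{lem:padding}, our goal is to estimate $\|\mu_{\rm root}\|$.

We write $\tau=(a,\omega)$, where $a$ is the value of $u$ and $\omega$ assigns the proper descendants of $u$. For any family of functions such as $\mu$, the symbol $\mu_{<u}(\omega)$ denotes the product over the children $u'$ of $\mu_{u'}(\omega|_{T_{u'}})$. Its superscript is the assignment from which the interfaces of the children take their values. At a leaf, $\omega$ is empty and the product is $1$.

At an anchor $v$, call $a$ \emph{admissible} if $\sigma\cup\{v\mapsto a\}$ satisfies $\cA_v$. Then
\begin{equation}\label{eq:mu-anchor}
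\mu_v^\sigma(a,\omega)=\mu_{<v}^{\sigma,a}(\omega)\quad\text{for admissible $a$},
\end{equation}
and the value is $0$ for other $a$. At an output $x$, write $a\sim\omega$ if $\sigma$, $x\mapsto a$ and $\omega$ together satisfy $\cA_x$. By Lemma \ref{lem:structure}(2), the function $\mu_{<x}^\sigma$ does not depend on $a$. Each of the $K$ copies of $B_x$ has
\[
d_x^\sigma(a)=\sum_\omega[\,a\sim\omega\,]\,\mu_{<x}^\sigma(\omega)
\]
solutions with $x\mapsto a$. Therefore
\begin{equation}\label{eq:mu-output}
\mu_x^\sigma(a,\omega)=d_x^\sigma(a)^{K-1}\,[\,a\sim\omega\,]\,\mu_{<x}^\sigma(\omega),\qquad \|\mu_x^\sigma\|=\sum_a d_x^\sigma(a)^K.
\end{equation}
The next lemma is the reason for introducing the anchors.

\begin{lemma}\label{lem:anchor}
Let $x$ be an output, let $\sigma$ be valid, and let $a_0=\sigma(\rho(x))$. Then $d_x^\sigma(a_0)=\|\mu_{<x}^\sigma\|$.
\end{lemma}
\begin{proof}
Suppose that $\mu_{<x}^\sigma(\omega)>0$. Then $\sigma\cup\omega$ satisfies every atom owned by a proper descendant of $x$. We must show that $a_0\sim\omega$. Take $\alpha\in\cA_x$, and let $\alpha'\in\cA$ be obtained by replacing $x$ with $\rho(x)$. It suffices to show that $\sigma\cup\omega$ satisfies $\alpha'$.

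All outputs in $\alpha'$ lie strictly below $x$. So if $\alpha'$ has any variable below $x$, its owner is below $x$, and it is satisfied. Otherwise $\alpha'$ is an atom of $C$ with variables in $I_x$, and it is satisfied because $\sigma$ is valid.
\end{proof}

\subsection{The algorithm}

The algorithm computes nonnegative estimates $\wt d_x^\sigma(a)$ of the numbers $d_x^\sigma(a)$. These define functions $\pi$ that follow the recurrence for $\mu$ but omit the condition $a\sim\omega$:
\begin{equation}\label{eq:pi}
\pi_v^\sigma(a,\omega)=\pi_{<v}^{\sigma,a}(\omega)\ \ \text{for admissible $a$},\qquad
\pi_x^\sigma(a,\omega)=\wt d_x^\sigma(a)^{K-1}\,\pi_{<x}^\sigma(\omega).
\end{equation}
Again the value at an anchor is $0$ if $a$ is not admissible.

The totals $\|\pi_u^\sigma\|$ can be computed exactly from the estimates and the totals at the children. With these totals stored, we can sample in proportion to $\pi_u^\sigma$ from the top down. We draw the value of $u$ from its marginal and then treat the children independently.

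Say that $\tau:T_u\to\dom$ \emph{passes} if $\sigma\cup\tau$ satisfies all atoms owned by outputs in $T_u$. Set
\[
\eta=\frac{\eps}{4KNn},\qquad L=mn^{w+2}+1,
\]
and let $s$ be an integer with $s\geq(n/\eta)^2\ln(20L)$, chosen within a constant factor of this bound.

\begin{center}
\fbox{\parbox{0.94\textwidth}{
\textbf{Algorithm} \textsc{CountPadded}$(Q^+,D,\eps)$
\begin{enumerate}
\item Process the nodes $u$ of $T$ from the leaves up. For each valid $\sigma$:
\begin{enumerate}
\item If $u$ is an output $x$, draw $s$ independent samples $\omega$ in proportion to $\pi_{<x}^\sigma$. For each $a\in\dom$, let $\wt d_x^\sigma(a)$ be $\|\pi_{<x}^\sigma\|$ times the fraction of samples for which $(a,\omega)$ passes.
\item Compute and store $\|\pi_u^\sigma\|$ using \eqref{eq:pi}.
\end{enumerate}
\item Draw $s$ independent samples in proportion to $\pi_{\rm root}$. Return $\wt N$, defined as $\|\pi_{\rm root}\|$ times the fraction of samples that pass.
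\end{enumerate}
When a function to be sampled is identically zero, the corresponding estimates are $0$.
}}
\end{center}

For the analysis, define $\wt\mu_u^\sigma(\tau)=[\,\tau\text{ passes}\,]\,\pi_u^\sigma(\tau)$. This function satisfies \eqref{eq:mu-anchor} at anchors. At outputs it satisfies
\begin{equation}\label{eq:mutilde}
\wt\mu_x^\sigma(a,\omega)=\wt d_x^\sigma(a)^{K-1}\,[\,a\sim\omega\,]\,\wt\mu_{<x}^\sigma(\omega).
\end{equation}
Conditioned on the earlier steps, $\wt d_x^\sigma(a)$ has expectation $\sum_\omega[\,a\sim\omega\,]\,\wt\mu_{<x}^\sigma(\omega)$, and $\wt N$ has expectation $\|\wt\mu_{\rm root}\|$. There are at most $L$ estimates. By Hoeffding's inequality and a union bound, with probability at least $9/10$ all of the following hold:
\begin{equation}\label{eq:good}
\Big|\wt d_x^\sigma(a)-\sum_\omega[\,a\sim\omega\,]\,\wt\mu_{<x}^\sigma(\omega)\Big|\leq\frac{\eta}{n}\|\pi_{<x}^\sigma\|,\qquad
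\big|\wt N-\|\wt\mu_{\rm root}\|\big|\leq\frac{\eta}{n}\|\pi_{\rm root}\|.
\end{equation}

\subsection{Propagation of the error}

Let $g=n^{1/K}$, and let $m_u$ be the number of outputs in $T_u$. Note that $1\leq g^{m_u}\leq n$. Let $b_{<u}$ be the sum of $b_{u'}$ over the children of $u$, where
\[
b_v=b_{<v}\ \text{ at anchors},\qquad b_x=K(1+b_{<x})\ \text{ at outputs}.
\]
Since $|W_x|=1+K|W_{<x}|$, induction gives $b_u\leq K|W_u|$. Finally, set $\lambda_u=\eta\,b_u\,g^{m_u}$.

\begin{lemma}\label{lem:error}
Suppose that \eqref{eq:good} holds. Then for every node $u$ and every valid $\sigma$,
\[
\text{\rm(a)}\quad\|\wt\mu_u^\sigma-\mu_u^\sigma\|\leq(e^{\lambda_u}-1)\,\|\mu_u^\sigma\|,\qquad\qquad
\text{\rm(b)}\quad\|\pi_u^\sigma\|\leq g^{m_u}e^{\lambda_u}\,\|\mu_u^\sigma\|.
\]
\end{lemma}
\begin{proof}
We use induction from the leaves and omit the superscripts. Let $\lambda$ be the sum of $\lambda_{u'}$ over the children of $u$, and let $m'$ be the number of outputs strictly below $u$. Then $\lambda\leq\eta\,b_{<u}\,g^{m'}$.

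For functions on separate sets of variables, expanding the product gives
\[
\Big\|\prod_i\wt f_i-\prod_if_i\Big\|\ \leq\ \prod_i\big(\|f_i\|+\|\wt f_i-f_i\|\big)-\prod_i\|f_i\|.
\]
So, whenever the interfaces of the children receive valid assignments, the induction hypothesis yields
\begin{equation}\label{eq:children}
\|\wt\mu_{<u}-\mu_{<u}\|\leq(e^\lambda-1)\|\mu_{<u}\|,\qquad\|\pi_{<u}\|\leq g^{m'}e^\lambda\|\mu_{<u}\|.
\end{equation}
This also holds at a leaf, where all three products equal $1$.

If $u$ is an anchor, then $m'=m_u$ and $\lambda\leq\lambda_u$. By Lemma \ref{lem:structure}(3), we may sum \eqref{eq:children} over the admissible values of $u$. This proves (a) and (b).

Now let $u$ be an output $x$, so that $m'=m_x-1$, and put $Z=\|\mu_{<x}\|$. If $Z=0$, then $\pi_{<x}=0$ by \eqref{eq:children}, and all three functions at $x$ vanish. Assume that $Z>0$, and let $\delta=e^{\lambda+\eta}-1$. By \eqref{eq:good} and \eqref{eq:children}, every $a$ satisfies
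\begin{equation}\label{eq:d}
|\wt d_x(a)-d_x(a)|\ \leq\ \eta e^\lambda Z+(e^\lambda-1)Z\ \leq\ \delta Z.
\end{equation}

Define $p(a)=d_x(a)/Z$. Then $\|\mu_x\|=Z^K\|p\|_K^K$ by \eqref{eq:mu-output}, and $\|p\|_K\geq1$ by Lemma \ref{lem:anchor}. The constant function $\delta$ has $\ell_K$ norm $g\delta$. So the inequalities of Minkowski and Bernoulli give
\begin{equation}\label{eq:minkowski}
\|p+\delta\|_K\ \leq\ (1+g\delta)\|p\|_K\ \leq\ (1+\delta)^g\|p\|_K\ =\ e^\theta\|p\|_K,\qquad\text{where }\theta=g(\lambda+\eta).
\end{equation}
By the bound on $\lambda$, we have $K\theta\leq\eta K(b_{<x}+1)g^{m_x}=\lambda_x$.

To prove (a), note that \eqref{eq:d} and the convexity of $t\mapsto t^{K-1}$ imply
\[
|\wt d_x(a)^{K-1}-d_x(a)^{K-1}|\leq Z^{K-1}\big((p(a)+\delta)^{K-1}-p(a)^{K-1}\big).
\]
Subtracting \eqref{eq:mu-output} from \eqref{eq:mutilde}, and using $\|\wt\mu_{<x}-\mu_{<x}\|\leq\delta Z$, we obtain
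\begin{align*}
\|\wt\mu_x-\mu_x\|
&\leq\sum_a\Big(|\wt d_x(a)^{K-1}-d_x(a)^{K-1}|\,d_x(a)+\wt d_x(a)^{K-1}\,\delta Z\Big)\\
&\leq Z^K\sum_a\Big(\big((p(a)+\delta)^{K-1}-p(a)^{K-1}\big)p(a)+(p(a)+\delta)^{K-1}\delta\Big)\\
&=Z^K\big(\|p+\delta\|_K^K-\|p\|_K^K\big)\ \leq\ (e^{K\theta}-1)\|\mu_x\|\ \leq\ (e^{\lambda_x}-1)\|\mu_x\|.
\end{align*}

To prove (b), apply \eqref{eq:children}, \eqref{eq:d}, \eqref{eq:holder} and \eqref{eq:minkowski}:
\begin{align*}
\|\pi_x\|\ =\ \|\pi_{<x}\|\sum_a\wt d_x(a)^{K-1}
&\leq g^{m_x-1}e^\lambda Z^K\cdot g\,\|p+\delta\|_K^{K-1}\\
&\leq g^{m_x}e^{\lambda+(K-1)\theta}Z^K\|p\|_K^{K-1}\ \leq\ g^{m_x}e^{\lambda_x}\|\mu_x\|.
\end{align*}
The last step uses $\lambda\leq\theta$ and $\|p\|_K\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The construction of $Q^+$ is effective, and $Q^+$ is a padding by Lemma \ref{lem:padding}. At the root, $\lambda_{\rm root}\leq\eta KNn=\eps/4$. Suppose that \eqref{eq:good} holds. Lemma \ref{lem:error} then gives
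\[
\big|\wt N-\|\mu_{\rm root}\|\big|\ \leq\ \big(\eta e^{\lambda_{\rm root}}+e^{\lambda_{\rm root}}-1\big)\|\mu_{\rm root}\|\ \leq\ (e^{\eps/2}-1)\|\mu_{\rm root}\|\ \leq\ \eps\,|Q^+(D)|.
\]

For the running time, $T$ has at most $N$ nodes, and each has at most $n^{w+1}$ valid assignments. The numbers $K$ and $s$ are polynomial in $N$, $n$ and $1/\eps$. Each sample is drawn and tested in polynomial time.

It remains to bound the lengths of the numbers. Since $\wt d_x^\sigma(a)\leq\|\pi_{<x}^\sigma\|$, induction gives $\|\pi_u^\sigma\|\leq n^{|W_u|}$. A second induction shows that every value of $\pi_u^\sigma$ is an integer multiple of $s^{-b_u}$. Indeed, at an output the exponent of the denominator is at most $(K-1)(1+b_{<x})+b_{<x}\leq b_x$. As $b_u\leq KN$, all stored numbers have polynomial length. Allowing probability $1/10$ for a failed simulation of a random draw, the algorithm succeeds with probability at least $4/5$.
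\end{proof}

\begin{remark}\label{rem:size}
If $Q$ is full, then so is $Q^+$, and if $Q$ is an undirected graph, then so is $Q^+$. The query $Q^+$ may be exponentially larger than $Q$, whereas the construction of Section \ref{sec:graphs} has polynomial size. This growth does not make the theorem trivial, since the exponent of the database size depends only on $w$. In particular, closing the class under renaming of variables still leaves an FPTRAS, because the tree $T$ can then be found by exhaustive search.
\end{remark}

\section{A Sharp Threshold for the Amount of Padding}\label{sec:threshold}

For $k,M\geq1$, we define a full query $Q_{k,M}$ over binary relation symbols $R_{hj}$, with $h,j\in[k]$. Let $S_j(a,b)$ abbreviate $\bigwedge_{h\in[k]}R_{hj}(a,b)$. The variables are $z$, $x_i$, $y_j$ and $u_{ijl}$, for $i,j\in[k]$ and $l\in[M]$, and the query is
\[
\bigwedge_{i,j}R_{ij}(x_i,y_j)\ \wedge\ \bigwedge_jS_j(z,y_j)\ \wedge\ \bigwedge_{i,j,l}\big(S_j(z,u_{ijl})\wedge S_j(x_i,u_{ijl})\big).
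\]
The map $x_i\mapsto z$, $u_{ijl}\mapsto y_j$ shows that its core is the star on $z,y_1,\dots,y_k$. Its treewidth is at least $k$. For $M'\geq M$, the query $Q_{k,M'}$ is a padding of $Q_{k,M}$.

\begin{theorem}\label{thm:threshold}
Let $\cC$ be a recursively enumerable class of queries of the form $Q_{k,M}$. If $k/M$ is bounded on $\cC$, then $\scq(\cC)$ admits an FPRAS and an FPAUS. Otherwise, under the $\mathrm{W}[1]$ hypothesis, it admits no FPTRAS.
\end{theorem}

\subsection{The upper bound}

Let $Q^0_{k,M}$ be obtained by deleting the atoms $R_{ij}(x_i,y_j)$. It has treewidth at most two.

\begin{lemma}\label{lem:upper}
For every database $D$, we have $|Q^0_{k,M}(D)|\leq n^{k/(M+1)}|Q_{k,M}(D)|$.
\end{lemma}
\begin{proof}
Fix the value $c$ of $z$. Let $\Omega$ be the set of tuples $\omega\in\dom^k$ such that $S_j(c,\omega_j)$ holds for all $j$. We may assume that $\Omega\neq\emptyset$. Write $a\sim\omega$ if $S_j(a,\omega_j)$ holds for all $j$, and let $d(a)=|\{\omega\in\Omega\mid a\sim\omega\}|$.

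The query $Q^0_{k,M}$ has exactly $|\Omega|(\sum_ad(a)^M)^k$ answers with $z\mapsto c$. By Jensen's inequality, the number of such answers to $Q_{k,M}$ is at least
\[
\sum_{\omega\in\Omega}\Big(\sum_{a\sim\omega}d(a)^M\Big)^k\ \geq\ |\Omega|\Big(\frac1{|\Omega|}\sum_ad(a)^{M+1}\Big)^k.
\]
The function $p=d/|\Omega|$ has $p(c)=1$, so $\|p\|_{M+1}\geq1$. Thus \eqref{eq:holder} gives $\sum_ap(a)^M\leq n^{1/(M+1)}\sum_ap(a)^{M+1}$. Substituting and summing over $c$ proves the lemma.
\end{proof}

\subsection{The lower bound}

Let $\Gamma$ be a simple graph on $[N]$, let $t\geq5$, and put $\ell=t^2$. Suppose that $k\geq\ell M$, so in particular $k\geq\ell\geq25$.

Call the indices in $[\ell]$ \emph{active}, and split them into $t$ \emph{groups} of size $t$. Values $a,b\in[N]$ are \emph{compatible} for a pair of indices $(h,j)$ if one of the following holds:
\begin{itemize}
\item $h$ or $j$ is not active;
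\item $h$ and $j$ are in the same group, and $a=b$;
\item $h$ and $j$ are in different groups, and $ab$ is an edge of $\Gamma$.
\end{itemize}
Define
\[
q=\big\lceil4kN^{6\ell/k^2}\big\rceil,\quad\beta=(1+kq)^{kM},\quad J=100kN^2\beta^3,\quad L=q^kJ,\quad U=L^kN^{2(k-\ell)}.
\]

\paragraph{The database.}
The database $D_\Gamma$ has four kinds of elements:
\begin{itemize}
\item a single element $o$;
\item \emph{left elements} $(c,a,\bar r,e)\in[k]\times[N]\times[q]^k\times[J]$, with \emph{color} $c$ and \emph{value} $a$;
\item for each $j\in[k]$, \emph{checkers} $(j,b)$ of sort $j$, with value $b\in[N]$;
\item for each $j\in[k]$, \emph{fillers} $(j,c,s,b)$ of sort $j$, with color $c\in[k]$, $s\in[q]$ and $b\in[N]$.
\end{itemize}
The relation $R_{hj}$ contains the following pairs, and no others:
\begin{itemize}
\item $o$ with every checker and every filler of sort $j$;
\item each left element $(c,a,\bar r,e)$ with the $N$ fillers $(j,c,r_j,b)$, for $b\in[N]$;
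\item each left element $(h,a,\bar r,e)$ of color $h$ with the checkers $(j,b)$ such that $a,b$ are compatible for $(h,j)$.
\end{itemize}

We have $q\leq5kN^{6\ell/k^2}$ and $1+kq\leq q^2$. Since $\ell M\leq k$, it follows that $q^k\leq(5k)^kN^6$ and $\beta\leq q^{2kM}\leq(5k)^{2kM}N^{12}$. Hence $D_\Gamma$ has at most $f(k,M)N^{45}$ elements for a computable $f$, and it can be built in time polynomial in this bound.

\begin{lemma}\label{lem:gap}
Let $A=|Q_{k,M}(D_\Gamma)|/N^{k^2M}$. If $\Gamma$ has a clique of size $t$, then $A\geq U$. Otherwise $A\leq U/10$.
\end{lemma}
\begin{proof}
In any answer, $z$ and each $x_i$ is either $o$ or a left element, and $y_j$ is a checker or filler of sort $j$. The element $o$ has $N(1+kq)$ successors under $S_j$. A left element has exactly $N$ such successors, all of them fillers.

Fix $z$ and $x_i$. Divide the number of choices for the variables $u_{ijl}$ with this $i$ by $N^{kM}$, and call the result the \emph{weight} of $x_i$. If $z=o$, then the weight is $\beta$ for $x_i=o$, and $1$ for a left element. If $z$ is a left element, then the weight is $1$ when $x_i$ is $o$ or has the same color and vector $\bar r$ as $z$, and $0$ otherwise. Thus $A$ is the sum, over the assignments to $z,\bar x,\bar y$ that satisfy the atoms among them, of the product of the $k$ weights.

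Suppose that $\Gamma$ has a clique of size $t$, and assign one of its vertices to each group. Take $z=o$, let $x_i$ be a left element of color $i$, and let $y_j$ be a checker. Give active variables the vertex of their group as value, and choose everything else freely. These assignments contribute $L^kN^{2(k-\ell)}=U$.

Now suppose that $\Gamma$ has no such clique. We bound four contributions.

\smallskip
\noindent\emph{Case 1: $z=o$ and all $y_j$ are checkers.}
Let $W=\{i\mid x_i=o\}$. For $i\notin W$, the element $x_i$ has color $i$. If a group has an index outside $W$, then all its $y_j$ and all its $x_i$ with $i\notin W$ have one common value. If this were so for every group, the $t$ common values would form a clique. Hence some group is contained in $W$, and $|W|\geq t$.

Fix $W$. A group that is not contained in $W$ has at most $N$ choices of values, and a group contained in $W$ has at most $N^t$. So the active variables have at most $N^{t+|W|}\leq N^{2|W|}$ choices of values. The contribution is at most
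\[
\sum_{i\geq t}k^i\,\beta^iL^{k-i}N^{2(k-\ell)+2i}\ =\ U\sum_{i\geq t}\Big(\frac{k\beta N^2}{L}\Big)^i\ \leq\ \frac U{99}.
\]

\smallskip
\noindent\emph{Case 2: $z=o$ and the $y_j$ include both a checker and a filler.}
If $x_i\neq o$, then its color equals $i$ and also equals the color of that filler. So this happens for at most one $i$. There are at most $(N(1+kq))^k\leq N^k\beta$ choices for $\bar y$. The contribution is at most
\[
N^k\beta\,\big(\beta^k+kNL\beta^{k-1}\big)\ \leq\ 2kN^{k+1}\beta^kL\ \leq\ \frac{L^k}{100}\ \leq\ \frac U{100},
\]
where we used $L^{k-1}\geq(100kN^2\beta^3)^{k-1}\geq200kN^{k+1}\beta^k$.

\smallskip
\noindent\emph{Case 3: $z=o$ and all $y_j$ are fillers.}
There are $(kqN)^k$ choices for $\bar y$. Each of them determines the color and the vector $\bar r$ of every $x_i\neq o$. So the choices for one $x_i$ have total weight at most $\beta+NJ\leq2NJ$. The contribution is at most $(2k)^kq^kN^{2k}J^k$.

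\smallskip
\noindent\emph{Case 4: $z$ is a left element.}
There are $kNq^kJ$ choices for $z$. Each leaves $N$ choices for every $y_j$, and at most $NJ+1\leq2NJ$ choices of weight $1$ for every $x_i$. The contribution is at most $kNJ\cdot2^kq^kN^{2k}J^k$.

\smallskip
Since $U=q^{k^2}J^kN^{2k-2\ell}$, Cases 3 and 4 together contribute at most
\[
U\cdot2(2k)^k\,J\,N^{2\ell+1}\,q^{k-k^2}.
\]
We have $M\leq k/25$, so $J\leq100kN^2q^{6k^2/25}$. Also $k\leq k^2/25$. The factor multiplying $U$ is therefore at most
\[
\frac{200k(2k)^kN^{2\ell+3}}{q^{k^2/2}}\ \leq\ \frac{200k(2k)^kN^{2\ell+3}}{(4k)^{k^2/2}N^{3\ell}}\ \leq\ \frac1{100}.
\]
Adding the cases gives $A\leq U/10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
If $k/M$ is bounded, apply Lemmas \ref{lem:mc} and \ref{lem:upper}. Suppose that it is unbounded and that $\scq(\cC)$ has an FPTRAS. Let $(\Gamma,t)$ be an instance of Clique, where we may assume $t\geq5$. Enumerate $\cC$ until a query $Q_{k,M}$ with $k\geq t^2M$ appears. Both $k$ and $M$ are computable functions of $t$. Build $D_\Gamma$ and run the FPTRAS with $\eps=1/2$. By Lemma \ref{lem:gap}, comparing the estimate with $UN^{k^2M}/4$ decides the instance with probability at least $3/4$. The total time is $f'(t)N^{O(1)}$ for a computable $f'$, contradicting the hypothesis.
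\end{proof}

\section{Consequences and Open Problems}\label{sec:open}

\subsection{Width measures}

Call a function $\operatorname{wd}$ from queries to nonnegative reals \emph{monotone} if $\operatorname{wd}(Q)\leq\operatorname{wd}(Q')$ whenever $Q'$ is a padding of $Q$. Treewidth is monotone. So is every graph parameter that cannot increase when passing to an induced subgraph, and so is every function of the core.

\begin{corollary}\label{cor:nowidth}
Under the $\mathrm{W}[1]$ hypothesis, there is no monotone function $\operatorname{wd}$ such that, for every decidable class $\cC$ of full queries of arity two, $\scq(\cC)$ admits an FPRAS if, and only if, $\operatorname{wd}$ is bounded on $\cC$. The same holds for an FPTRAS.
\end{corollary}
\begin{proof}
The class $\{Q_{k,k}\mid k\geq1\}$ admits an FPRAS, so $\operatorname{wd}$ would be bounded on it. By monotonicity, $\operatorname{wd}$ would also be bounded on $\{Q_{k,1}\mid k\geq1\}$. That class admits no FPTRAS by Theorem \ref{thm:threshold}.
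\end{proof}

\subsection{Open problems}

A classification of all classes remains open. By Corollary \ref{cor:nowidth}, it must take into account how often parts of a query are repeated. Our tractable queries have variables of large degree, and we do not know whether some class of graphs of bounded degree and unbounded treewidth admits an FPRAS. In particular, we do not know the answer for the square grids. We also do not know whether the padding in Theorem \ref{thm:main} can always be chosen of polynomial size.

\end{document}
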